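# Which limits commute with which colimits in spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $J$-colimits commute with $K$-limits in the ∞-category of spaces. We prove that either $K$-limits are finite products of absolute limits, or $J$-colimits commute with all pullbacks. This gives a complete commutation criterion for arbitrary $J$ and countable $K$. It also classifies the closed classes of colimits that contain the filtered ones, or even just the $\omega_1$-filtered ones.

## 1. Introduction

Let $\mathcal S$ be the ∞-category of spaces. For small ∞-categories $J$ and $K$, write $J\perp K$ if
$$\theta_X:\operatorname{colim}_J\lim\nolimits_K X\longrightarrow \lim\nolimits_K\operatorname{colim}_J X$$
is an equivalence for every $X:J\times K\to\mathcal S$. A *closed class* is a class of the form
$$\mathcal K^\perp=\{J: J\perp K\text{ for all }K\in\mathcal K\}.$$

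### Previous results

For sets, Bjerrum, Johnstone, Leinster and Sawin [BJLS] raised the problem of classifying the closed classes that contain the filtered categories. They listed seven familiar classes and disproved the conjecture that there are no others. They suspected that a classification would be very hard. The main general restriction they use is due to Foltz [Fo]: if $J$ commutes with a connected non-absolute limit, then every span in $J$ has a cocone. For infinite products of sets, see Adámek, Koubek and Velebil [AKV].

For spaces, Rezk [R1, R2] studied closed classes under the name *filtering classes*. The basic known cases are these; see [HTT] and [R2, §11].

| Limits | Commuting colimit shapes |
|---|---|
| terminal object | weakly contractible |
| finite products | sifted |
| $\kappa$-small limits | $\kappa$-filtered |
| pullbacks | *distilled* |

We take the last row as the definition of distilled. Rezk characterizes this condition by the weak contractibility of the categories of cocones on spans. Shah [Sh, Theorems C and D] proves parametrized versions of the two middle rows.

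Each of these results treats a particular family of limits. To my knowledge, there was no classification of the closed classes in spaces containing the filtered ∞-categories, and no commutation criterion for a general finite $K$. We solve both problems.

### Results

Write $|J|$ for the classifying space of $J$, and $J_x$ for the fibre of $J\to|J|$ over $x$. A space $B$ is *$A$-null* if $B\to\operatorname{Map}(A,B)$ is an equivalence.

Call $K$ *absolute* if the terminal object $1\in\operatorname{Fun}(K,\mathcal S)$ is a retract of a corepresentable functor. Then $\lim_K$ is a retract of an evaluation functor. Call $K$ *elementary* if it is a finite, possibly empty, disjoint union of absolute ∞-categories.

**Theorem A.** *If $K$ is not elementary and $J\perp K$, then $J$ is distilled. Equivalently, every $J_x$ is filtered.*

There is no cardinality restriction here. In particular, a weakly contractible $J$ that commutes with a single non-elementary limit is filtered.

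The *rank* $r(K)$ is the least infinite regular cardinal $\kappa$ such that $1\in\operatorname{Fun}(K,\mathcal S)$ is $\kappa$-compact. Equivalently, it is the least $\kappa$ such that $\lim_K$ preserves $\kappa$-filtered colimits. If $K$ is presented by a finite simplicial set, then $r(K)=\omega$. If $K$ is presented by a countable one, then $r(K)\le\omega_1$.

**Theorem B.** *Let $J$ be any small ∞-category.*

1. *Let $K$ be elementary with $n$ components. For $n=0$, $J\perp K$ if and only if $J$ is weakly contractible. For $n=1$, $J\perp K$ always holds. For $n\ge2$, it holds if and only if $J$ is sifted or empty.*
2. *Let $K$ be non-elementary with $r(K)\le\omega_1$. Then $J\perp K$ if and only if $|J|$ is $|K|$-null and every $J_x$ is $r(K)$-filtered.*

Part (1) is formal. Part (2) gives, for example:

- $J$-colimits commute with limits of towers exactly when every $J_x$ is $\omega_1$-filtered.
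- For a nontrivial finite group $G$, they commute with homotopy $G$-fixed points exactly when every $J_x$ is $\omega_1$-filtered and $|J|$ is $BG$-null.

For a set $\mathcal A$ of spaces, put
$$\mathcal D(\kappa,\mathcal A)=\{J:\text{ every }J_x\text{ is }\kappa\text{-filtered, and }|J|\text{ is }A\text{-null for all }A\in\mathcal A\}.$$

**Theorem C.** *The closed classes containing all $\omega_1$-filtered ∞-categories are exactly the following:*

1. *four exceptional classes: all small ∞-categories, the weakly contractible ones, the sifted ones, and those that are sifted or empty;*
2. *the classes $\mathcal D(\kappa,\mathcal A)$, where $\kappa\in\{\omega,\omega_1\}$ and $\mathcal A$ is a set of $\kappa$-compact spaces.*

*The class $\mathcal D(\kappa,\mathcal A)$ determines, and is determined by, $\kappa$ and the class of $\mathcal A$-null spaces. The closed classes containing all filtered ∞-categories are the exceptional ones and those with $\kappa=\omega$.*

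The seven classes of [BJLS] correspond to the four exceptional classes and to $\mathcal D(\omega,\{A\})$ for $A=\varnothing,S^0,S^1$. So in spaces their conjecture fails only because further nullity conditions can be imposed on $|J|$.

Following [ABLR, R1], a set $\mathcal K$ is *sound* if $\mathcal K^\perp$ contains every $J$ for which $J_{p/}$ is weakly contractible for all $K\in\mathcal K$ and all $p:K^{op}\to J$.

**Theorem D.** *If $\mathcal K$ is sound, then $\mathcal K^\perp$ is exceptional or equals $\mathcal D(\kappa,\mathcal A)$ for some regular cardinal $\kappa$ and some set $\mathcal A$ of $\kappa$-compact spaces.*

For $K$ of arbitrary rank, Theorem A and Lemma 2.1 reduce the commutation problem to filtered $J$. We do not settle that remaining case. Section 8 shows that the criterion of Theorem B(2) fails without a rank bound if a measurable cardinal exists. We make no claim about the classification in sets.

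### Method

We work fibrewise over $|J|$. Much as in [Sh, Theorems C and D], we apply commutation to diagrams that are built from corepresentables and whose colimit is terminal for formal reasons.

Corepresentables alone do not suffice, since there may be no nonconstant functor $K^{op}\to J$. The new step is to combine them with $K$-diagrams of acyclic spaces. A map out of such a diagram is null once it kills fundamental groups. We show that a failure of filteredness makes this happen in the colimit, although it happens at no stage.

## 2. Conventions and formal reductions

Write $F=F_J=\operatorname{colim}_J$, $\Gamma=\lim_K$ and $h_a=\operatorname{Map}(a,-)$. Thus $Fh_a\simeq *$ and $F1=|J|$. The homotopy category of $J$ is $hJ$. Connected spaces and acyclic spaces are nonempty, and homology is integral. A functor is *nonempty* if one of its values is. If $K$ is connected, then $\Gamma$ preserves coproducts.

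A functor $Z:J\to\mathcal S$ classifies a left fibration $J_Z\to J$ with $|J_Z|=FZ$. There is an equivalence
$$\operatorname{Fun}(J_Z,\mathcal S)\simeq\operatorname{Fun}(J,\mathcal S)_{/Z}.$$
If $X'$ corresponds to $X\to Z$, we call $X$ its *total object*. Then $F_{J_Z}X'=FX$, and $X'(j,z)$ is the fibre of $X(j)\to Z(j)$ over $z$.

We use the following results.

- **(F1)** $J$ is $\kappa$-filtered if and only if $F$ preserves $\kappa$-small limits [HTT, 5.3.3.3]. It is sifted if and only if $F$ preserves finite products [HTT, §5.5.8; Sh, Theorem D].
- **(F2)** $J$ is filtered if every finite set of objects has a cocone and every map $S^n\to h_a(b)$, $n\ge0$, becomes nullhomotopic after composition with some $b\to c$ [HTT, 5.3.1.1 and 5.3.1.13].
- **(F3)** An object of $\operatorname{Fun}(K,\mathcal S)$ is $\kappa$-compact if and only if it is a retract of a $\kappa$-small colimit of corepresentables [HTT, 5.3.4.17].
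- **(F4)** A group $G$ is *binate* if every finitely generated subgroup $H$ admits a homomorphism $\varphi:H\to G$ and an element $u\in G$ with $h\varphi(h)=u^{-1}\varphi(h)u$ for all $h\in H$. Binate groups are acyclic [Be, Va].

**Lemma 2.1.** *$J\perp K$ if and only if $|J|$ is $|K|$-null and $J_x\perp K$ for every $x$.*

*Proof.* The map $\theta_1$ is $|J|\to |J|^{|K|}$, so nullity is necessary. Assume it holds. The map $\theta_X$ lies over the equivalence $\theta_1$. By universality of colimits, its fibre over $x$ is the comparison map for $X|_{J_x\times K}$. This proves sufficiency.

Conversely, $J_x=J_Z$, where $Z(j)$ is the space of paths from $x$ to $j$ in $|J|$. These spaces are $|K|$-null. If a diagram on $J_x\times K$ has total object $X$, its $K$-limit therefore has total object $\Gamma X\times_{Z^{|K|}}Z\simeq\Gamma X$. So its comparison map is $\theta_X$. ∎

Each $J_x$ is weakly contractible. Taking $K$ to be a cospan and using (F1), we see that $J$ is distilled if and only if every $J_x$ is filtered.

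**Lemma 2.2.** *Let $J$ be nonempty, and let $K$ have components $K_i$, $i\in I$, with $|I|\ge2$. Then $J\perp K$ if and only if $J\perp I$ and $J\perp K_i$ for all $i$. In this case $J$ is weakly contractible.*

*Proof.* Sufficiency is clear. Suppose $J\perp K$. Since $S^0$ is a retract of $|K|$, the nonempty space $|J|$ is $S^0$-null, hence contractible. Diagrams that are terminal off $K_i$ now show that $J\perp K_i$. Every functor $J\to\mathcal S$ is the $K_i$-limit of some diagram, namely its right Kan extension from an object of $K_i$. Hence $J\perp I$. ∎

This proves Theorem B(1). It also reduces Theorem A to two cases: $K$ connected and non-absolute, and $K$ the discrete set $\mathbb N$.

## 3. A criterion for being distilled

Let $\mathrm{Inj}$ be the category of sets and injections. Consider two conditions on $J$.

- **(M)** For every $a$ and every nonempty subobject $U\subset h_a$, the space $FU$ is acyclic.
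- **(I)** Let $E\to J$ be a left fibration with $E$ weakly contractible, and let $S:E\to\mathrm{Inj}$ be a functor with $F_ES$ connected. Then every $S(e)$ has at most one element.

Condition (M) implies *amalgamation*: every span $b\leftarrow a\to c$ in $hJ$ has a cocone. Otherwise the images of $h_b$ and $h_c$ in $h_a$ would be disjoint, and their union would have disconnected colimit. Given amalgamation, two elements of a set-valued diagram agree in its colimit exactly when they have a common image at some object.

**Proposition 3.1.** *If $J$ satisfies (M) and (I), then $J$ is distilled.*

*Proof.* Both conditions pass to left fibrations over $J$. Replacing $J$ by $J_x$, we may assume that $J$ is weakly contractible. We must show that it is filtered.

*Step 1. If $E\to J$ is a left fibration with $E$ weakly contractible, then $hE$ is filtered.*

The category $hE$ is connected and has amalgamation, so any two objects have a cocone. Fix $e$. For $f,g:e\to e'$ in $hE$, put $f\sim g$ if $uf=ug$ for some $u$. By amalgamation, this is an equivalence relation that is preserved by postcomposition. It is clearly also reflected by postcomposition.

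Thus $S=\pi_0h_e/{\sim}$ is a functor to $\mathrm{Inj}$. Its colimit is connected, since $h_e$ surjects onto it. By (I), any two parallel arrows are coequalized.

*Step 2. For every $X:J\to\mathcal S$, we have $H_n(FX)=\operatorname{colim}_{hJ}H_n(X)$.*

Call a subobject $U\subset X$ *dense* if its pullback along every map $h_a\to X$ is nonempty. Write $X$ as a colimit of corepresentables. Universality of colimits and (M) then show that $FU\to FX$ is a homology isomorphism.

Let $P=\pi_0h_a$, and let $V$ be its image in $1$. Since $hJ$ is filtered, $V\subset1$ is dense, and so is each diagonal $P\subset P^{n+1}$. The Čech nerve $P^{\bullet+1}$ has colimit $V$. Hence both maps $FP\to FV\to F1\simeq *$ are homology isomorphisms.

For $A:hJ\to\mathrm{Ab}$, let $H_*(J;A)$ be the homology of its $J$-colimit in the derived ∞-category $D(\mathbb Z)$. We have shown that $H_p(J;\mathbb Z[\pi_0h_a])=0$ for $p>0$. Every $A$ is a quotient of a sum of such functors, and $H_0(J;-)=\operatorname{colim}_{hJ}$ is exact. Dimension shifting gives $H_p(J;A)=0$ for all $A$ and all $p>0$. The spectral sequence $H_p(J;H_qX)\Rightarrow H_{p+q}(FX)$ now proves the claim.

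In particular, every positive-degree homology class of $h_a(b)$ is killed by some $b\to c$.

*Step 3. Every loop in $h_a(b)$ is killed by some $b\to c$.*

Let $\alpha,\beta\in\pi_1(h_a(b),f)$. The loop $\alpha$ defines an endomorphism of $f$ in $J_{a/}$ lying over $\mathrm{id}_b$. By Step 1 for $E=J_{a/}$, some $u:b\to c$ coequalizes it with the identity.

The space of maps $f\to uf$ in $J_{a/}$ is the fibre over $uf$ of $f^*:h_b(c)\to h_a(c)$. So $u_*\alpha$ lies in $f^*\pi_1(h_b(c),u)$. The composition map $h_b(c)\times h_a(b)\to h_a(c)$ shows that this subgroup commutes with $u_*\beta$. Thus $u$ kills $[\alpha,\beta]$.

By Step 2, any loop can be carried to a finite product of commutators. These can then be killed one after another.

*Step 4. Conclusion.*

Start with a map $L_0=S^n\to h_a(b_0)$. Suppose we have constructed a map from a finite complex $L_i$ to $h_a(b_i)$. By Steps 1–3, some $b_i\to b_{i+1}$ carries $L_i$ into one component and kills its fundamental groups and its positive-degree homology. These groups are finitely generated. So they are already killed in a connected finite subcomplex $L_{i+1}$ of a CW model of $h_a(b_{i+1})$.

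The telescope of the $L_i$ is simply connected and acyclic, hence contractible. Therefore $L_0\to L_i$ is null for some $i$. Now apply (F2). ∎

## 4. Acyclic diagrams

Call $Y:K\to\mathcal S$ *acyclic* if all its values are acyclic. Their fundamental groups are then perfect.

**Lemma 4.1.** *If $Y$ is acyclic and $Y\to R$ is objectwise trivial on $\pi_1$, then $Y\to R$ factors through $1$.*

*Proof.* Use the functorial factorization $Y\to R'\to R$ into a map with connected fibres followed by a map with discrete fibres. Each $R'(k)$ is the universal cover of a component of $R(k)$.

By obstruction theory, a simply connected space is $A$-null for every acyclic $A$. So $R'(l)\to\operatorname{Map}(Y(k),R'(l))$ is an equivalence for all $k,l$. Taking ends gives $\operatorname{Map}(1,R')\simeq\operatorname{Map}(Y,R')$. ∎

The next lemma is essentially due to Laudal [La].

**Lemma 4.2.** *Let $C$ be a connected ordinary category such that the constant functor $\mathbb Z$ is projective in $\mathrm{Ab}^C$. Then there is an endomorphism $e:k\to k$ such that every $C(k,l)$ is nonempty and $fe=ge$ for all $f,g:k\to l$.*

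*Proof.* Split the augmentation $\bigoplus_k\mathbb Z[C(k,-)]\to\mathbb Z$. Each component of the splitting has constant augmentation, because $C$ is connected. This constant is nonzero for some $k$. For that $k$, every $C(k,l)$ is nonempty. So $\mathbb Z[C(k,-)]\to\mathbb Z$ is surjective, and it splits too.

Put $M=C(k,k)$. We obtain $z\in\mathbb Z[M]$ of augmentation $1$ with $fz=gz$ for all $f,g:k\to l$. In particular $mz=z$ for all $m\in M$, so left multiplication by $m$ permutes the finite support of $z$.

Choose $e$ in this support. Then $M$ acts on the finite set $Me$ transitively by permutations. The element $ze$ is invariant and supported on $Me$, so its coefficients there are all equal. Its augmentation is $1$, so $Me=\{e\}$ and $ze=e$. Finally, $fe=fze=gze=ge$. ∎

**Proposition 4.3.** *Let $K$ be connected and non-absolute. There is an acyclic $Y:K\to\mathcal S$ with one of the following properties.*

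- **(a)** *$Y$ is pointed and $\Gamma Y$ is disconnected.*
- **(b)** *If $Y'$ has connected values and there is a map $Y\to Y'$ that is objectwise injective on $\pi_1$, then $\Gamma Y'=\varnothing$. In particular, $\Gamma Y=\varnothing$.*

*Proof.* For $A:hK\to\mathrm{Ab}$, let $B^nA$ be the associated diagram of Eilenberg–Mac Lane spaces. Put
$$H^n(K;A)=\pi_0\Gamma B^nA=[\mathbb Z,A[n]],$$
where brackets denote homotopy classes in $\operatorname{Fun}(K,D(\mathbb Z))$.

*Case 1: $H^n(K;A)\neq0$ for some $A$ and some $n\ge1$.*

We use a variant of the Kan–Thurston cone [KT]. Fix an uncountable set $\Omega$, and let $G$ be its group of countably supported permutations. For an abelian group $M$, let $M'$ be the group of countably supported functions $\Omega\to M$.

The group $M'\rtimes G$ is binate. Indeed, a finitely generated subgroup is supported on a countable set $\Omega_0$. Choose $u\in G$ such that the sets $u^i\Omega_0$, $i\in\mathbb Z$, are disjoint, and take $\varphi(h)=\prod_{i\ge1}u^ihu^{-i}$.

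Let $Y=(B^nA')_{hG}$. Let $A_\bullet$ be the simplicial abelian group corresponding to $A[n-1]$ under Dold–Kan. Then $Y$ is the realization of $[p]\mapsto B(A_p'\rtimes G)$, so it is acyclic by (F4).

The projection from $Y$ to the constant diagram $BG$ has a section, which makes $Y$ pointed. Thus $\Gamma Y\to\Gamma BG$ has a section and has fibre $\Gamma B^nA'$. This fibre is disconnected, because $A$ is a natural retract of $A'$. The exact homotopy sequence shows that $\Gamma Y$ is disconnected. So (a) holds.

*Case 2: $H^n(K;A)=0$ for all $A$ and all $n\ge1$.*

Then $H^0(K;-)$ is exact, so Lemma 4.2 applies to $hK$. Note that $e^2=e$ in $hK$. Put
$$Y=\operatorname{colim}\big(h_k\xrightarrow{e^*}h_k\xrightarrow{e^*}\cdots\big).$$
Its values are connected.

Suppose $Y$ is not acyclic, and let $n\ge1$ be least with $A=H_nY\ne0$. Let $N$ be the fibre of the augmentation $C_*Y\to\mathbb Z$. Then $[N,A[n]]=\operatorname{Hom}(A,A)\neq0$. There is an exact sequence
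$$[C_*Y,A[n]]\to[N,A[n]]\to H^{n+1}(K;A)=0.$$
Its first term is $\lim^n$ of the tower with terms $A(k)$ and idempotent transition map $A(e)$. This vanishes by the Mittag-Leffler condition, a contradiction. So $Y$ is acyclic.

The space $\operatorname{Map}(Y,h_k)$ is the limit of the tower with terms $h_k(k)$ and transition map $e_*$. It is nonempty because $e^2\simeq e$. If $Y$ were terminal, $K$ would therefore be absolute. Hence some $Y(l)$ is not contractible, and so $\pi_1Y(l)\ne1$.

Let $Y\to Y'$ be as in (b), and suppose there is a map $1\to Y'$. The space $\operatorname{Map}(h_k,Y')=Y'(k)$ is connected. So for each stage of the telescope, the composite $h_k\to Y\to Y'$ is homotopic to $h_k\to1\to Y'$. Every loop in $Y(l)$ comes from some stage, and therefore dies in $Y'(l)$. This contradicts injectivity. So (b) holds. ∎

## 5. Theorem A for connected limits

Let $K$ be connected and non-absolute, and suppose $J\perp K$. Fix $Y$ as in Proposition 4.3. We verify (M) and (I).

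### 5.1. Condition (M)

We use a homotopical version of Foltz's test diagram; compare [BJLS, Lemma 2.2]. Let $U\subset h=h_a$ be nonempty, and put $T=FU$. Define
$$X=U\amalg_{U\times Y}(h\times Y):J\times K\to\mathcal S.$$
Then $FX$ is the objectwise join $T*Y$. The join of a nonempty space with an acyclic space is simply connected and acyclic. Hence $FX\simeq1$, and so $F\Gamma X\simeq *$.

At each $j$, the defining pushout is along a coproduct inclusion. Since $\Gamma$ preserves products and coproducts,
$$\Gamma X=U^{|K|}\amalg_{U^{|K|}\times\Gamma Y}\big(h^{|K|}\times\Gamma Y\big).$$
Constant maps and evaluation at a point of $|K|$ exhibit $U\amalg_{U\times\Gamma Y}(h\times\Gamma Y)$ as a retract of this functor. Applying $F$, we find that $T*\Gamma Y$ is contractible.

In case (b), this join is $T$ itself. In case (a), it retracts onto $T*S^0=\Sigma T$. Either way, $T$ is acyclic.

### 5.2. Condition (I): setup

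Suppose (I) fails. Then there are a weakly contractible $E=J_Z$, a functor $S:E\to\mathrm{Inj}$ with connected colimit, and distinct elements $s,t\in S(j,z)$ for some $(j,z)\in E$.

For a group $H$, let $H^{(S)}$ be the restricted direct product, with coordinate inclusions $i_r$. It is functorial for injections of $S$. Since $F_ES$ is connected, all the $i_r$ induce the same homomorphism to the colimit. The images of $i_s$ and $i_t$ commute. Therefore
$$i_s:H\longrightarrow\operatorname{colim}_{hE}H^{(S)}\quad\text{kills all commutators.}\tag{$*$}$$

Since $E$ is weakly contractible, $E$-colimits of pointed spaces can be computed in unpointed spaces.

### 5.3. Condition (I) in case (a)

Let $Y^{(S)}$ be the weak product, that is, the filtered colimit of the products over finite subsets of $S$. This is a pointed diagram on $E\times K$. Each coordinate inclusion $i_r:Y\to Y^{(S(e))}$ has a retraction.

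Let $X\to Z$ be the total object. The base points give it a section. By $(*)$ and perfectness, the composite
$$Y\xrightarrow{i_s}Y^{(S(j,z))}\to FX$$
is objectwise trivial on $\pi_1$. By Lemma 4.1, it factors through $1$.

Choose $y\in\Gamma Y$ outside the base component. The points $i_sy$ and $i_s(*)$ of $\Gamma X(j)$ agree in $\pi_0\Gamma FX=\pi_0F\Gamma X$. By amalgamation, some $u:j\to j'$ carries $i_sy$ into a component of $\Gamma X(j')$ that meets the section of
$$\Gamma X(j')\to Z(j')^{|K|}.$$

The image of $i_sy$ lies in the fibre over the constant map at $uz$. This fibre is $\Gamma\big(Y^{(S(j',uz))}\big)$, and the image is the point $i_{us}y$.

In a fibration with a section, a point of a fibre that is connected to the section in the total space is connected to it within that fibre. Thus $i_{us}y$ lies in the base component of the fibre. Applying the retraction puts $y$ in the base component of $\Gamma Y$, a contradiction.

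### 5.4. Condition (I) in case (b)

Now $Y$ has no base point, so we need a substitute for the weak product.

Let $W=S^1\vee S^1=B\Phi$, where $\Phi$ is free of rank two. For a set $I$, put $I_+=I\amalg\{0\}$ and
$$D_I=\Phi^{(I_+)}\rtimes\operatorname{Sym}_f(I_+),$$
where $\operatorname{Sym}_f$ denotes finitely supported permutations. This is a functor on $\mathrm{Inj}$, and $i_0$ gives a natural map $W\to BD_I$. For a space $Q$, use evaluation $Q^W\times W\to Q$ to define
$$\Psi_I(Q)=Q\amalg_{Q^W\times W}\big(Q^W\times BD_I\big).$$
This is functorial in both $I$ and $Q$.

**Lemma 5.1.** *If $Q$ is connected, then $\Psi_I(Q)$ is connected and $Q\to\Psi_I(Q)$ is injective on $\pi_1$.*

*Proof.* Put $G=\pi_1Q$. The space $\Psi_I(Q)$ is the wide pushout under $Q$ of the connected spaces
$$Q_L=Q\amalg_{L\times W}(L\times BD_I),$$
where $L$ runs over the components of $Q^W$. A common subgroup embeds in an amalgamated free product. So it suffices to show that each $G\to\pi_1Q_L$ is injective.

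Put $C=\pi_1L$. Evaluation induces $\varphi:\Phi\times C\to G$. By van Kampen's theorem, $\pi_1Q_L$ is the pushout of groups
$$G\xleftarrow{\ \varphi\ }\Phi\times C\longrightarrow D_I\times C.$$
The subgroups $H=\varphi(\Phi)$ and $\bar C=\varphi(C)$ commute. So $A=H\cap\bar C$ is central in $N=H\bar C$. In the group
$$\big(H^{(I_+)}\rtimes\operatorname{Sym}_f(I_+)\big)\times\bar C,$$
consider the normal subgroup
$$M=\Big\{\big((a_r),c\big)\in A^{(I_+)}\times A:\ c\prod_r a_r=1\Big\}.$$
Let $N'$ be the quotient by $M$.

The intersection of $M$ with $i_0(H)\times\bar C$ is $\{(i_0a,a^{-1}):a\in A\}$. This is exactly the kernel of the multiplication $H\times\bar C\to N$. Hence $N$ embeds in $N'$, and the composite $\Phi\times C\to N\to N'$ extends over $D_I\times C$. The injection $G\to G*_NN'$ therefore factors through $\pi_1Q_L$. ∎

Let $X\to Z$ be the total object of $\Psi_S(Y):E\times K\to\mathcal S$. Since $E$ is weakly contractible,
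$$FX=Y\amalg_{Y^W\times W}\big(Y^W\times F_EBD_S\big).$$
The maps $i_0$ and $i_s$ are conjugate in $D_{S(j,z)}$. So $(*)$ shows that $W\to F_EBD_S$ kills commutators.

Any two based loops in $Y(k)$ define a point of $Y(k)^W$. Their commutator therefore dies in $FX(k)$. Since $\pi_1Y(k)$ is perfect, $Y\to FX$ is objectwise trivial on $\pi_1$. Lemma 4.1 gives $\Gamma FX\ne\varnothing$. Since $J\perp K$, we get $\Gamma X(j')\neq\varnothing$ for some $j'$.

As $K$ is connected, a map $1\to X(j')$ lands over a single component of $Z(j')$. Choose $z'$ in that component and put $I=S(j',z')$. On this component, $S$ factors through $B\operatorname{Aut}(I)$. So we obtain a map
$$1\to Y':=\Psi_I(Y)_{h\operatorname{Aut}(I)}.$$
The map $\Psi_I(Y)\to Y'$ is objectwise a surjective covering. By Lemma 5.1, $Y'$ has connected values and $Y\to Y'$ is objectwise injective on $\pi_1$. This contradicts (b).

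So (I) holds in both cases, and $J$ is distilled by Proposition 3.1.

## 6. Theorem A for infinite products

Let $J$ be nonempty with $J\perp\mathbb N$. Then $F1\simeq *$, and $F$ preserves countable products. Again we verify (M) and (I). The first step adapts the idea of unbounded zigzags from the case of sets [AKV]. The last uses a counting quasimorphism in the style of Brooks [Br].

### 6.1. Condition (M): connectedness

Let $U\subset h_a$ be nonempty, and suppose $FU$ is disconnected. Then $U=U_0\amalg U_1$ with both parts nonempty.

Let $X_n$ be the set-valued quotient of $\{0,\dots,n\}\times\pi_0h_a$ that identifies $(i,f)$ with $(i+1,f)$ whenever $f\in U_{i\bmod2}$. Each $FX_n$ is connected. Hence $F\prod_nX_n$ is connected.

Each equivalence class involves at most two consecutive indices $i$. Call the least of them its *height*. A transition map changes height by at most one. So no finite zigzag joins the elements $((0,\mathrm{id}))_n$ and $((n,\mathrm{id}))_n$ of $\prod_nX_n(a)$. This is a contradiction.

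### 6.2. Condition (M): acyclicity

Let $P=h_a\amalg_U1$. This is a pointed functor whose base point is a disjoint component at every object. The space $Q=FP=\Sigma FU$ is simply connected by §6.1. If $FU$ is not acyclic, then $Q$ has a first nonzero homotopy group $A=\pi_nQ$, with $n\ge2$.

Let $V=\bigvee_{m\in\mathbb N}P_m$ be a wedge of copies of $P$. The functor $V^{\mathbb N}$ is the union of the subobjects
$$V_y=\prod_iP_{y(i)},\qquad y:\mathbb N\to\mathbb N.$$
It is therefore the colimit of their intersections, indexed by the nonempty finite sets of indices $y$. Each intersection is a product of copies of $P$ and $1$. The indexing poset is weakly contractible, so this is also a colimit of pointed objects.

Apply $F$. This expresses $(\bigvee_mQ)^{\mathbb N}$ as a colimit of pointed $(n-1)$-connected spaces. By the Hurewicz theorem, its homotopy group $\pi_n=(\bigoplus_mA)^{\mathbb N}$ is generated by the images of the groups $\pi_nFV_y$.

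Each such image consists of sequences whose terms have at most one nonzero coordinate. A finite sum of these sequences has terms with supports of bounded size. So the images do not generate, a contradiction.

### 6.3. Condition (I)

Let $C=\mathbb Z/3$. For a set $I$, the join $I*C$ is a complete bipartite graph. Let $\Pi(I)$ be its fundamental groupoid on the vertex set $C$. Then $I*C\simeq B\Pi(I)$, naturally in $I$. A morphism of $\Pi(I)$ is a unique reduced path
$$\gamma=c_0s_1c_1\cdots s_rc_r,\qquad c_{i-1}\ne c_i,\quad s_i\ne s_{i+1}.$$
Define $q(\gamma)=\sum_i\varepsilon(c_i-c_{i-1})$, where $\varepsilon(\pm1)=\pm1\in\mathbb Z$.

Injections of $I$ preserve reduced paths, so they preserve $q$. Moreover,
$$|q(\gamma\delta)-q(\gamma)-q(\delta)|\le3.$$
Indeed, reducing a concatenation cancels pairs of opposite steps, and then makes at most one replacement of $csc'sc''$ by $csc''$.

Let $\Lambda$ be the quotient of $\mathbb Z^{\mathbb N}$ by the bounded sequences. Applying $q$ in each coordinate gives a functor
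$$\prod_i\Pi(I_i)\to B\Lambda,$$
which is strictly natural for injections of the sets $I_i$.

Now let $E=J_Z$ and $S$ be as in (I). Let $X\to Z$ be the total object of $S*C$. The space $FX=(F_ES)*C$ is simply connected, and hence so is $F(X^{\mathbb N})$.

The fibres of $X^{\mathbb N}\to Z^{\mathbb N}$ are the spaces $\prod_i(S(j,z_i)*C)$. So the natural functors above induce a map $F(X^{\mathbb N})\to B\Lambda$.

Suppose $s\ne t$ in some $S(j,z)$. The loop
$$\gamma=0\,s\,1\,t\,2\,s\,0\,t\,1\,s\,2\,t\,0$$
satisfies $q(\gamma^i)=6i$. So the loop $(\gamma^i)_i$ in the fibre over $(z,z,\dots)$ has nonzero image in $\Lambda$. This contradicts simple connectivity.

Thus (I) holds, and the proof of Theorem A is complete. ∎

## 7. The classification

We regard a cardinal as an ordered set when it is used as a colimit shape.

**Lemma 7.1.** *Let $J$ be filtered, but not $\lambda$-filtered for some regular $\lambda$. There is a regular cardinal $\kappa$ such that $J$ is $\kappa$-filtered and such that $J\perp K$ implies $\kappa\perp K$ for every $K$.*

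*Proof.* Let $\kappa$ be the least size of a family of nonempty subobjects of some $h_a$ with empty intersection. Put $\kappa=\infty$ if there is no such family. Since $J$ is filtered, $\kappa$ is infinite. If $\kappa<\infty$, it is regular by minimality.

We first show that $\theta:F\prod_IX_i\to\prod_IFX_i$ is an equivalence whenever $|I|<\kappa$.

The arrows out of $a$ whose target receives a map from a given object form a nonempty subobject of $h_a$. So do the arrows out of $a$ that coequalize a given pair of arrows into $a$. Intersecting such subobjects shows that $hJ$ is $\kappa$-filtered. Hence $\theta$ is bijective on $\pi_0$.

Any two points of the source of $\theta$ come from $\prod_IX_i(a)$ for some $a$. Since $F$ preserves finite limits, the induced map on their path spaces is the map $\theta$ for $J_{a/}$ and the family $h_a\times_{X_i\times X_i}X_i$. The category $J_{a/}$ is filtered and has the same intersection property for families of size less than $\kappa$. By induction, $\theta$ is bijective on all homotopy groups.

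By (F1), it follows that $\kappa<\infty$ and that $J$ is $\kappa$-filtered.

Taking successive intersections gives a decreasing chain $(U_\alpha)_{\alpha<\kappa}$ of nonempty subobjects of some $h_a$, with empty intersection. Define $\rho:J_{a/}\to\kappa$ by
$$\rho(f)=\min\{\alpha:f\notin U_\alpha\}.$$
Each full subcategory $\{\rho\ge\alpha\}$ is nonempty and upward closed, hence filtered. So $\rho$ is cofinal.

Suppose $J\perp K$. For a $K$-diagram $X$ over $h_a$,
$$F\big(\Gamma X\times_{\Gamma h_a}h_a\big)\simeq\Gamma FX\times_{\Gamma(*)}*\simeq\Gamma FX.$$
Hence $J_{a/}\perp K$. Restricting diagrams along $\rho$ gives $\kappa\perp K$. ∎

**Proof of Theorem B(2).** Sufficiency follows from Lemma 2.1.

Conversely, suppose $J\perp K$. By Lemma 2.1 and Theorem A, $|J|$ is $|K|$-null, and each $J_x$ is filtered and satisfies $J_x\perp K$.

Suppose some $J_x$ is not $\omega_1$-filtered. Lemma 7.1 then gives $\omega\perp K$. Since $r(K)\le\omega_1$, (F3) shows that $1$ is a retract of a sequential colimit of compact objects. As $\Gamma=\operatorname{Map}(1,-)$ preserves this colimit, $1$ is a retract of one of its terms. So $r(K)=\omega$. In either case, every $J_x$ is $r(K)$-filtered. ∎

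**Proof of Theorem C.** The class $\mathcal K^\perp$ contains all $\kappa$-filtered ∞-categories exactly when every member of $\mathcal K$ has rank at most $\kappa$. Assume that all ranks are at most $\omega_1$.

If every member is elementary, Theorem B(1) gives precisely the four exceptional classes. Otherwise, let $\kappa$ be the largest rank that occurs. Elementary shapes have rank $\omega$, so $\kappa$ is attained by a non-elementary member. Theorem B(2) and Lemma 2.1 give
$$\mathcal K^\perp=\mathcal D\big(\kappa,\{|K|:K\in\mathcal K\}\big).$$
Each $|K|$ is $\kappa$-compact, because $\operatorname{Map}(|K|,-)$ is $\Gamma$ applied to constant diagrams.

Conversely, let $\mathcal A$ be a set of $\kappa$-compact spaces. Each $A\in\mathcal A$ is a retract of a $\kappa$-small space. So $\lim_A$ is a retract of a $\kappa$-small limit, and $r(A)\le\kappa$.

Let $\mathcal K$ consist of $\mathcal A$, the cospan, and also $\omega^{op}$ if $\kappa=\omega_1$. The shape $\omega^{op}$ is weakly contractible. It has rank $\omega_1$, because $1=\operatorname{colim}_nh_n$ while every $\Gamma h_n$ is empty. The formula above now gives $\mathcal K^\perp=\mathcal D(\kappa,\mathcal A)$.

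Finally, the ∞-groupoids in $\mathcal D(\kappa,\mathcal A)$ are the $\mathcal A$-null spaces, and the ordered set $\omega$ belongs to this class exactly when $\kappa=\omega$. No such class is exceptional, since each exceptional class contains $\Delta^{op}$, which is weakly contractible but not filtered. ∎

**Proof of Theorem D.** We may assume that $\mathcal K$ has a non-elementary member. Let $\kappa$ be the least infinite regular cardinal in $\mathcal K^\perp$. It exists because $\mathcal K$ is a set.

If $J\in\mathcal K^\perp$, then every $J_x$ is $\kappa$-filtered, by Theorem A and Lemmas 2.1 and 7.1. By Lemma 2.1, it remains to prove that $r(K)\le\kappa$ for every $K\in\mathcal K$.

Every functor $p:K^{op}\to\kappa$ is bounded. To see this, apply $\kappa\perp K$ to the diagram $k\mapsto h_{p(k)}$, whose $\kappa$-colimit is terminal.

Let $P$ be the poset of subsets of size less than $\kappa$ of some set $\Sigma$. For any $p:K^{op}\to P$, the union of the sets $p(k)$ has size less than $\kappa$. Otherwise it would contain a copy of $\kappa$, and $k\mapsto\sup(p(k)\cap\kappa)$ would be unbounded. So $P_{p/}$ has an initial object. By soundness, $P\in\mathcal K^\perp$.

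Now fix $K$, and let $\Sigma$ be the set of simplices of $K^{op}$. Each element of $P$ generates a $\kappa$-small simplicial subset. This decomposes $1=\operatorname{colim}_{k\in K^{op}}h_k$ as a $P$-colimit of $\kappa$-compact objects. Since $\Gamma$ preserves this colimit, $1$ is a retract of one of them. So $r(K)\le\kappa$. ∎

## 8. The rank bound and measurable cardinals

**Proposition 8.1.** *If $\mu$ is a measurable cardinal, then $\omega_1\perp\mu^{op}$, although $r(\mu^{op})>\mu$.*

*Proof.* We have $1=\operatorname{colim}_{\alpha<\mu}h_\alpha$, and every $\Gamma h_\alpha$ is empty. This gives the statement about rank.

Let $\mathcal U$ be a normal measure on $\mu$. Every $A\in\mathcal U$ is cofinal in $\mu$, so
$$\Gamma X\simeq\lim_{[n]\in\Delta_{\mathrm{inj}}}\ \prod_{\alpha_0<\dots<\alpha_n\text{ in }A}X(\alpha_0).$$
Take the colimit over $A\in\mathcal U$, ordered by reverse inclusion. This colimit is $\mu$-filtered, so it commutes with the countable limit.

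By Rowbottom's theorem [Je, Theorem 10.22], the sets $[A]^{n+1}$ with $A\in\mathcal U$ generate a $\mu$-complete ultrafilter on $[\mu]^{n+1}$. Thus $\Gamma$ is a countable limit of ultraproducts over $\mu$-complete ultrafilters.

Since $\omega_1<\mu$, these ultraproducts preserve $\omega_1$-indexed colimits of sets. Working degreewise with strict diagrams of Kan complexes, they also preserve such colimits of spaces. Countable limits preserve them too. ∎
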